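# Exner's graph–Jacobi duality from one cutoff function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner proved that solutions of the Schrödinger equation on a metric graph with $\delta$ or $\delta'_s$ couplings correspond to solutions of a Jacobi equation on the vertices, with $L^2$ corresponding to $\ell^2$. We give a short, self-contained proof of the whole theorem. Its analytic part uses one integration by parts and the definition of the resolvent set, applied to a fixed cutoff $\chi(t)$ and to $t\chi(t)$. No derivative of the solution is estimated. The proof also removes Exner's upper bound on the edge lengths and gives a two-sided norm estimate for arbitrary vertex degrees.

## 1. The theorem

Let $\Gamma$ be a connected, at most countable, locally finite graph without loops or multiple edges. Write $d_j$ for the degree of a vertex $j$. The boundary $\mathcal B$ consists of the vertices of degree one, and the other vertices form the interior $\mathcal I$. We exclude the trivial case of a single edge, so every edge has an interior end.

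Each edge $e=jn$ is an interval of finite length $\ell_e$ carrying a real potential $V_e\in L^\infty(e)$. Fix $k\in\mathbb C$ and put
$$Lf=-f''+(V_e-k^2)f,\qquad f\in H^2(e).$$
At an end $j$ of $e$, let $f(j)$ be the value of $f$ and $\partial f(j)$ its derivative in the direction pointing into $e$. All norms of functions are $L^2$ norms.

A *solution on $\Gamma$* is a family $\psi=(\psi_e)$ with $\psi_e\in H^2(e)$ and $L\psi_e=0$ that satisfies the following vertex conditions. At each $n\in\mathcal B$,
$$\psi_e(n)\cos\omega_n+\partial\psi_e(n)\sin\omega_n=0 .$$
At the vertices $j\in\mathcal I$ we impose one of two couplings:

- **$\delta$ coupling:** $\psi_e(j)$ has a common value $c_j$ for all $e\ni j$, and $\sum_{e\ni j}\partial\psi_e(j)=\alpha_jc_j$.
- **$\delta'_s$ coupling:** $\partial\psi_e(j)$ has a common value $c_j$ for all $e\ni j$, and $\sum_{e\ni j}\psi_e(j)=\beta_jc_j$.

The real numbers $\omega_n,\alpha_j,\beta_j$ are arbitrary, and $\|\psi\|^2=\sum_e\|\psi_e\|^2$ may be infinite. We always extend a sequence $c=(c_j)_{j\in\mathcal I}$ by
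$$c_n=0\qquad(n\in\mathcal B).$$

The *decoupled operator* $H_0$ is the direct sum over the edges of $-d^2/dx^2+V_e$. It keeps the above condition at boundary ends. At interior ends it has the Dirichlet condition in the $\delta$ case and the Neumann condition in the $\delta'_s$ case.

For $j\in\mathcal I$ and a neighbour $n\sim j$, identify $e=jn$ with $[0,\ell_e]$ so that $n$ is at $0$ and $j$ is at $\ell_e$. Let $u=u_{jn}$ and $v=v_{jn}$ solve $Lf=0$ with these initial data:

| coupling | $(u,u')(\ell_e)$ | $(v,v')(0)$ if $n\in\mathcal I$ | $(v,v')(0)$ if $n\in\mathcal B$ |
|---|---|---|---|
| $\delta$ | $(0,1)$ | $(0,1)$ | $(\sin\omega_n,-\cos\omega_n)$ |
| $\delta'_s$ | $(1,0)$ | $(1,0)$ | $(\sin\omega_n,-\cos\omega_n)$ |

Their Wronskian $W=W_{jn}=uv'-u'v$ is constant on $e$.

Exner's hypotheses are:

- (i) $C:=\sup_e\|V_e\|_\infty<\infty$;
- (ii) $\ell_0:=\inf_e\ell_e>0$;
- (iii) $\sup_e\ell_e<\infty$;
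- (iv) $\sup_jd_j<\infty$.

**Theorem.** *Let $k^2\notin\sigma(H_0)$ and $R=\|(H_0-k^2)^{-1}\|$. Then all $W_{jn}$ are nonzero, and the following hold.*

**(a)** *For the $\delta$ coupling, $\psi\mapsto c$ is a bijection from the solutions on $\Gamma$ onto the solutions of*
$$\sum_{n\sim j}\frac{c_n}{W_{jn}}-\Big(\sum_{n\sim j}\frac{v_{jn}'(\ell_{jn})}{W_{jn}}-\alpha_j\Big)c_j=0,\qquad j\in\mathcal I. \tag{1}$$
*Its inverse is $\psi_{jn}=(c_nu_{jn}-c_jv_{jn})/W_{jn}$.*

**(b)** *For the $\delta'_s$ coupling, the same holds with*
$$\sum_{n\sim j}\frac{c_n}{W_{jn}}+\Big(\sum_{n\sim j}\frac{v_{jn}(\ell_{jn})}{W_{jn}}+\beta_j\Big)c_j=0,\qquad j\in\mathcal I, \tag{2}$$
*and $\psi_{jn}=(-c_nu_{jn}-c_jv_{jn})/W_{jn}$.*

*Under* (i) *and* (ii) *there is a constant $K$, depending only on $C$, $\ell_0$ and $|k|$, such that every solution, for either coupling, satisfies the following.*

**(c)** $\sum_jd_j|c_j|^2\le2K^2\|\psi\|^2$. *In particular, $\psi\in L^2(\Gamma)$ implies $c\in\ell^2(\mathcal I)$.*

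**(d)** $\|\psi\|^2\le2K^2(1+R)^2\sum_jd_j|c_j|^2$. *In particular, if* (iv) *holds, then $c\in\ell^2(\mathcal I)$ implies $\psi\in L^2(\Gamma)$.*

This contains Theorem 3.1 of [1]. There $c_j$ is written $\psi_j$ or $\psi'_j$, the energy $k^2$ is real, and the condition $k^2\notin\sigma(H_0)$ is written $k\notin\mathcal K$. Parts (c) and (d) of [1] are the two "in particular" statements. For (d), Exner also assumes (iii) and $\operatorname{dist}(k,\mathcal K)>0$.

We have corrected one misprint. In the arXiv version of [1], the reconstruction formulas of (b) contain $+c_jv/W$. That term has inward derivative $-c_j$ at $j$, so the sign must be minus. Equation (2) is as printed there.

## 2. Earlier proofs and what is new

Parts (a) and (b) are linear algebra. Exner derives them with transfer matrices. We use the now standard Dirichlet-to-Neumann computation [2, 4] and claim no novelty for it. The difficulty lies in (c) and (d), where the estimates must be uniform over infinitely many different edges. I know of three approaches.

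1. **ODE estimates** (Exner [1]). For (c), he uses the transformation-operator representation of solutions, a pointwise lower bound for $\psi^2+\psi'^2$, and the fact that $\psi'\in L^2(\Gamma)$. For (d), he bounds the Wronskians from below using Sturm comparison and differentiation in $k$, and bounds $u,v$ from above using (iii). The $\delta$ case is restated with the same hypotheses in [8].

2. **Boundary triples** (Pankrashkin [4], Brüning–Geyler–Pankrashkin [5], Post [6], Exner–Kostenko–Malamud–Neidhardt [7]). One verifies the axioms of a boundary triple, using Sobolev estimates, and applies the abstract theorem that its $\gamma$-field is a topological isomorphism. This gives much more spectral information than is sought here. The graph results in these papers concern identical edges [4, 5], or zero potential with lengths bounded above [6, 7]. The degree weight in (c) and (d) already appears in [4, 5, 6].

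3. **Resolvent and trace estimates** (Kuchment [3, §§4–5]). For the free operator on a periodic graph, Kuchment notes that the $L^2$–$\ell^2$ equivalence follows from an $H^2$ resolvent estimate and the Sobolev trace theorem, both invoked as standard. This is the shortest earlier argument I know. To apply it in Exner's setting, one must prove the trace inequality and bound the derivatives of $\psi$ that enter it, uniformly over the edges.

**What is new** is a complete proof of (c) and (d) that works entirely with $L^2$ norms. Of the two functions $\chi$ and $t\chi$, one *reads* the vertex value $c_j$, which gives (c). The other *removes* it, which gives (d). Passing from $\delta$ to $\delta'_s$ exchanges their roles.

Uniformity is automatic, because the same two functions are used on every edge. The proof needs no trace theorem, interpolation inequality, elliptic estimate or extension theory, and no bound on $u$, $v$ or $W$. It also shows that (iii) is unnecessary.

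The devices themselves are classical. Subtracting a cutoff to make boundary conditions homogeneous is used, for example, in [3, §4] for the Dirichlet-to-Neumann function of a decoration. Fixed functions with prescribed end data are used in [4] to prove surjectivity of the boundary maps. Green's identity is tested against such functions in [5, §1]. The contribution here is that these devices suffice for the full theorem without the surrounding theory.

## 3. Proof

We treat both couplings together. At an interior end $j$ of an edge, define:

| coupling | $A_jf$ | $B_jf$ | $\gamma_j$ | $\varepsilon$ |
|---|---|---|---|---|
| $\delta$ | $f(j)$ | $\partial f(j)$ | $\alpha_j$ | $+1$ |
| $\delta'_s$ | $\partial f(j)$ | $f(j)$ | $\beta_j$ | $-1$ |

At a boundary end put $A_nf=f(n)\cos\omega_n+\partial f(n)\sin\omega_n$. The vertex conditions then read
$$A_i\psi_e=c_i\ \text{ at every end $i$ of every edge $e$},\qquad \sum_{e\ni j}B_j\psi_e=\gamma_jc_j\quad(j\in\mathcal I). \tag{3}$$

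Suppose $h\in H^2(e)$, where $e=jn$, and $A_jh=A_nh=0$. Extended by zero to the other edges, $h$ lies in the domain of $H_0$. So by the definition of $R$,
$$\|h\|\le R\,\|Lh\|. \tag{4}$$

### Parts (a) and (b)

Let $e=jn$ with $j\in\mathcal I$, so that $\partial f(n)=f'(0)$ and $\partial f(j)=-f'(\ell_e)$. The initial data of $u,v$, together with the evaluation of $W$ at each end, give
$$A_ju=A_nv=0,\qquad B_ju=-\varepsilon,\qquad A_jv=-W,\qquad A_nu=\varepsilon W\ \text{ if } n\in\mathcal I .$$
If $W=0$, then (4) forces $v=0$, contrary to its initial data. Hence $W\ne0$, and for any sequence $c$ the function
$$\psi_e=\frac{\varepsilon c_nu-c_jv}{W}$$
satisfies $L\psi_e=0$, $A_j\psi_e=c_j$ and $A_n\psi_e=c_n$. By (4) it is the only such function. In particular, it does not depend on which interior end of $e$ is called $j$.

Since $B_j\psi_e=-(c_n+c_jB_jv)/W$, the remaining condition in (3) is equivalent to
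$$\sum_{n\sim j}\frac{c_n+c_jB_jv_{jn}}{W_{jn}}+\gamma_jc_j=0,\qquad j\in\mathcal I. \tag{5}$$
For $\delta$ we have $B_jv=-v'(\ell_e)$, so (5) is (1). For $\delta'_s$ we have $B_jv=v(\ell_e)$, so (5) is (2).

### Parts (c) and (d)

Fix a smooth function $\chi(t)$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes for $t\ge\ell_0/2$. Put
$$(p,q)=(\chi,\ t\chi)\ \text{ for }\delta,\qquad (p,q)=(t\chi,\ -\chi)\ \text{ for }\delta'_s,$$
$$K=\max_{g\in\{\chi,\,t\chi\}}\Big(\|g''\|+(1+C+|k|^2)\|g\|\Big).$$
For an end $i$ of an edge, let $p_i,q_i$ be the copies of $p,q$ on that edge, with $t$ the distance from $i$. By (ii) they vanish near the other end. By (i), the norms $\|p_i\|$, $\|Lp_i\|$ and $\|Lq_i\|$ are at most $K$.

Let $\psi$ be a solution and let $e=jn$ with $j\in\mathcal I$.

**The function $q$ reads the vertex value.** Since $L\psi_e=0$, integration by parts gives
$$\int_e\psi_e\,Lq_j=\int_e(\psi_e''q_j-\psi_eq_j'')=\psi_e(j)\,q'(0)-\partial\psi_e(j)\,q(0)=c_j .$$
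By the Cauchy–Schwarz inequality,
$$|c_j|\le K\|\psi_e\|. \tag{6}$$
The same bound holds trivially at a boundary end, where $c_n=0$.

**The function $p$ removes the vertex values.** Let $g=c_jp_j+c_np_n$. We have $A_ip_i=1$ at interior ends and $c_i=0$ at boundary ends, so $A_jg=c_j$ and $A_ng=c_n$. Thus (4) applies to $h=\psi_e-g$, for which $Lh=-Lg$. Therefore
$$\|\psi_e\|\le\|g\|+R\|Lg\|\le K(1+R)\big(|c_j|+|c_n|\big). \tag{7}$$

**Summation.** Squaring (6) and (7) gives, on every edge,
$$\frac{|c_j|^2+|c_n|^2}{2K^2}\le\|\psi_e\|^2\le2K^2(1+R)^2\big(|c_j|^2+|c_n|^2\big). \tag{8}$$
Sum over the edges. Each vertex $j$ occurs $d_j$ times, so we obtain (c) and (d). ∎

## 4. Complements

Nothing in this section is needed for the proof.

**What each part uses.** Parts (a) and (b) use (4) only when $Lh=0$, so they hold whenever $k^2$ is not an eigenvalue of $H_0$. Part (c) does not use (4) and holds for every $k$. Local finiteness serves only to make the vertex sums meaningful: (5) agrees term by term with the sum condition in (3), and (8) concerns a single edge.

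**Weights and decay.** Choose any edge weights $w_e\ge0$ and put $m_j=\sum_{e\ni j}w_e$. Multiplying (8) by $w_e$ and summing gives
$$\frac1{2K^2}\sum_jm_j|c_j|^2\le\sum_ew_e\|\psi_e\|^2\le2K^2(1+R)^2\sum_jm_j|c_j|^2 .$$
With exponential weights, this is the correspondence of decay that is mentioned without proof in Remark 3 of [1].

**The remaining hypotheses cannot simply be dropped.** The examples below use the $\delta$ coupling on graphs without boundary. Any positive continuous $\psi$ with $L\psi_e=0$ on all edges is a solution for suitable $\alpha_j$, namely $\alpha_j=c_j^{-1}\sum_{e\ni j}\partial\psi_e(j)$. On the path graph $\mathbb Z$, let $e_m$ be the edge from $m$ to $m+1$.

1. *Part (c) fails without* (i). On $\mathbb Z$ take unit lengths, $k=0$, $c\equiv1$, and $V_{e_m}=\kappa_m^2$ with $\kappa_m=2^{|m|}$. Then
$$0<\psi_{e_m}(x)=\frac{\cosh\big(\kappa_m(x-\frac12)\big)}{\cosh(\kappa_m/2)}\le e^{-\kappa_mx}+e^{-\kappa_m(1-x)} .$$
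Hence $\|\psi_{e_m}\|^2\le2/\kappa_m$, so $\psi\in L^2$, while $c\notin\ell^2$.

2. *Part (c) fails without* (ii). On $\mathbb Z$ take $\ell_{e_m}=2^{-|m|}$, $V=0$, $k=0$ and $\psi\equiv1$.

3. *The unweighted implication in (d) fails without* (iv). Take a graph with unbounded degrees, unit lengths, $V=0$ and $k=0$. Choose a positive $c\in\ell^2$ with $\sum_jd_jc_j^2=\infty$ and interpolate it linearly on the edges. By (c), $\psi\notin L^2$.

4. *In (d), the condition $k^2\notin\sigma(H_0)$ cannot be weakened to "all $W_{jn}\neq0$".* On $\mathbb Z$ take $V=0$, $k=1$, $c_m=2^{-|m|}$ and $\ell_m:=\ell_{e_m}=\pi-c_m$. Since $0<\sin\ell_m\le c_m$,
$$\psi_{e_m}(x)=\frac{c_m\sin(\ell_m-x)+c_{m+1}\sin x}{\sin\ell_m}\ge\sin(\ell_m-x).$$
As $\ell_m>\pi/2$, we get $\|\psi_{e_m}\|^2\ge\pi/4$ for all $m$. So $\psi\notin L^2$, although $c\in\ell^2$.

In the first three examples $H_0\ge\pi^2$, so the spectral hypothesis holds at $k=0$.
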